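\documentclass{amsart}
\usepackage{latexsym,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\spinc}{\mathrm{Spin}^{\mathrm{c}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hom}{Hom}

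\begin{document}

\title[Localization of the Riemann-Roch character]{A direct localization of the invariant part of the Riemann-Roch character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Paradan's `quantization commutes with reduction' theorems for almost complex manifolds with an abstract moment map, and of the Hamiltonian theorems of Meinrenken, Meinrenken-Sjamaar and Tian-Zhang, singular case included. We complete a square in the Bochner formula of the deformed Dirac operator. All the non-zero critical levels are then eliminated at once by an inequality between matrices.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The purpose of this article is to simplify the proof of the `quantization commutes with reduction' principle of Guillemin-Sternberg \cite{GS}, in the general form given by Theorems A, B and C of Paradan \cite{P}. We first recall these theorems.

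Let $G$ be a compact connected Lie group acting on a compact manifold $M$, and let $J$ be an invariant almost complex structure. A complex $G$-vector bundle $E$ has a Riemann-Roch character $RR^{G,J}(M,E)\in R(G)$. We want to compute the multiplicity $[RR^{G,J}(M,E)]^G$ of the trivial representation.

We identify $\ggot$ with $\ggot^*$ by an invariant scalar product, and write $X\cdot m=\frac{d}{du}|_{u=0}\exp(uX)m$. Let $M^X$ be the zero set of this vector field. For $m\in M^X$, the element $X$ acts on $E_m$ with eigenvalues $\imath w$. We call the real numbers $w$ the {\em weights} of $X$ on $E_m$. To a smooth equivariant map $f:M\to\ggot$ we attach
$$
\kappa(m)=f(m)\cdot m,\qquad \Cr=\{\kappa=0\},\qquad \Zcal=f^{-1}(0),\qquad \Mcal_{red}=\Zcal/G .
$$
For $m\in\Cr$ and $\beta=f(m)$, we count weights with multiplicity and set
\begin{align*}
w_E(m)&=\text{the lowest weight of $\beta$ on $E_m$},\\
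w_{\T}(m)&=\text{the sum of the positive weights of $\beta$ on $(\T_mM,J)$},\\
w_{\ggot}(m)&=\text{the sum of the positive weights of $\beta$ on $\ggot_\C$}.
\end{align*}
These functions are $G$-invariant. When $\beta$ is dominant, $w_\ggot(m)=\langle\theta,\beta\rangle$, where $\theta$ is the sum of the positive roots.

\begin{defi}
The map $f$ is an {\em abstract moment map} if $\langle f,X\rangle$ is locally constant on $M^X$ for all $X\in\ggot$. The bundle $E$ is {\em positive} if $w_E\geq0$ on $\Cr$, and {\em strictly positive} if $w_E>0$ on $\Cr\setminus\Zcal$. A line bundle $L$ is a {\em moment bundle} if a maximal torus $H$ acts on $L_m$ with weight $f(m)$ for all $m\in M^H$.
\end{defi}

When $0$ is a regular value of an abstract moment map, $\Mcal_{red}$ is a $\spinc$ orbifold. We denote its quantization map by $\Qcal(\Mcal_{red},-)$ (see subsection \ref{sub.spinc}).

\medskip

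{\bf Theorem A} (Paradan). {\it Let $L$ be an equivariant Hermitian line bundle with an invariant Hermitian connection, and define $f$ by the Kostant formula $\Lcal^L(X)+\nabla^L_{X\cdot m}=\imath\langle f(m),X\rangle$. Suppose that $0$ is a regular value of $f$, and let $k\geq1$. If $G$ is a torus, or if every $\xi$ with $|\xi|\leq|\theta|/k$ is a regular value of $f$, then
$$[RR^{G,J}(M,L^{\otimes k})]^G=\Qcal(\Mcal_{red},L_{red}^{\otimes k}).$$}

{\bf Theorem B} (Paradan). {\it Suppose that $0$ is a regular value of an abstract moment map $f$. Let $E$ be strictly positive, and let $k\geq1$. If $G$ is a torus, or if $k\,w_E>w_\ggot$ on $\Cr\setminus\Zcal$, then
$$[RR^{G,J}(M,E^{\otimes k})]^G=\Qcal(\Mcal_{red},E_{red}^{\otimes k}).$$
If moreover
\begin{equation}\label{eq.J}
\T_zM=\T_z\Zcal\oplus J(\ggot\cdot z)\quad\text{for all } z\in\Zcal,
\end{equation}
this number equals $\pm RR^{J_{red}}(\Mcal_{red},E_{red}^{\otimes k}\otimes L_\Dcal)$, with the notation of Lemma \ref{lem.Jred}.}

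\medskip

The constant $\eta_{E,\beta}$ of \cite{P} is the minimum of $w_E$ on $M^\beta\cap f^{-1}(\beta)$. So the condition on $k$ is the condition $k\,\eta_{E,\beta}>\langle\theta,\beta\rangle$ used there.

In the {\em Hamiltonian case}, $M$ is connected and has an invariant symplectic form $\omega$, such that $\omega(-,J-)$ is a Riemannian metric and $d\langle f,X\rangle=\omega(X\cdot m,-)$. We call $a\in\ggot$ {\em weakly regular} if $f^{-1}(a)$ is a submanifold whose tangent spaces are the kernels of $df$. Then $\Mcal_a=f^{-1}(G\cdot a)/G$ is a symplectic orbifold, and we give it a compatible almost complex structure $J_a$.

\medskip

{\bf Theorem C} (Meinrenken \cite{Me}, Meinrenken-Sjamaar \cite{MS}, Tian-Zhang \cite{TZ}). {\it Consider the Hamiltonian case. If $0\notin f(M)$ and $E$ is strictly positive, then $[RR^{G,J}(M,E)]^G=0$. If $0\in f(M)$, we have the following.
\begin{enumerate}
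\item[i)] If $0$ is weakly regular and $E$ is positive, then
$$[RR^{G,J}(M,E)]^G=RR^{J_{red}}(\Mcal_{red},E_{red}).$$
\item[ii)] If $L$ is a moment bundle, then for every weakly regular $a\in f(M)$ close enough to $0$, the quotient $L_a=L|_{f^{-1}(G\cdot a)}/G$ is an orbifold line bundle and
$$[RR^{G,J}(M,L)]^G=RR^{J_a}(\Mcal_a,L_a).$$
\end{enumerate}}

In \cite{P}, point i) is stated for a regular value and point ii) for the generic values in the principal face. Along the fiber of such a generic value, the rank $\dim G\cdot m$ of $df_m$ is maximal. The rank is then constant near the fiber, so the value is weakly regular.

\medskip

We deduce the three theorems from a single statement.

\begin{defi}
For $z\in\Zcal$, let $B_z(v)=df_z(v)\cdot z$ be the linearization of $\kappa$ at $z$. We say that $0$ is a {\em clean value} of $f$ if $\Zcal$ is a submanifold, possibly empty, and each $B_z$ has kernel $\T_z\Zcal$ and image $\ggot\cdot z$.
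\end{defi}

{\bf Theorem D.} {\it Let $f:M\to\ggot$ be a smooth equivariant map with $0$ as a clean value. If
\begin{equation}\label{eq.criterion}
w_E+w_\T>w_\ggot\quad\text{on }\ \Cr\setminus\Zcal,
\end{equation}
then $[RR^{G,J}(M,E)]^G=\Qcal(\Mcal_{red},E_{red})$. The right side is $0$ when $\Zcal$ is empty.}

\medskip

Vergne's example, recalled in \cite{P}, shows that the inequality has to be strict. Let $M$ be the $SU(2)$-orbit of $\theta$, with $f(m)=-m$ and $E=\Ocal(-2)$. Then $w_E=w_\ggot$, $w_\T=0$ and $\Zcal=\emptyset$, while the multiplicity is $-1$.

Conditions of the type (\ref{eq.criterion}) already appear in \cite{P,PV,SV}. Our contribution is the proof, so let us recall the existing ones.

The proofs of \cite{Me,MS} use symplectic cutting. Paradan \cite{P} and Paradan-Vergne \cite{PV} split the character into indices of transversally elliptic symbols, one for each critical level, and study these through localization and induction formulas. Versions in $K$-homology and $KK$-theory are given in \cite{So,Ro}. For a prequantum line bundle, Szenes-Vergne \cite{SV} and Loizides \cite{Lo} combine fixed point formulas, partition functions, stationary phase and Kawasaki's index formula.

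The closest work is that of Tian-Zhang \cite{TZ}. Following an idea of Witten \cite{Wi}, they deform the Dirac operator into
$$D_t=D+\imath t\,c(\kappa).$$
They estimate $D_t^2$ locally near the critical points of $|f|^2$, which may be degenerate, and they apply the analysis of Bismut-Lebeau \cite{BL} near $\Zcal$. Braverman \cite{Br2} extended the deformation to all equivariant maps, and Hochs-Song \cite{HS} extended the estimates to $\spinc$ manifolds.

\medskip

Let us now describe our method. We use the same operator $D_t$, and we work on invariant sections of the compact manifold $M$ throughout.

\medskip

\noindent{\bf Step 1 :} In the Bochner formula for $\|D_ts\|^2$ we complete the square $\|\nabla s+tY\otimes s\|^2$, where $Y$ is any vector field with $|Y|\leq|\kappa|$. The remaining term of order $t$ is a bundle map $R+\dv Y$.

\noindent{\bf Step 2 :} At a zero of $\kappa$, one can make $\dv Y$ equal to the trace norm $\|\nabla\kappa\|_1$. A computation with $2\times2$ block matrices gives
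$$R+\|\nabla\kappa\|_1\geq 2(w_E+w_\T-w_\ggot)$$
at that point, for {\em every} invariant metric. The local choices of $Y$ glue by convexity.

\noindent{\bf Step 3 :} Since the metric is free, we adapt it to $\Zcal$. A bounded perturbation of $D_t$ then has the same graded kernel as the Dirac operator of $\Mcal_{red}$.

\medskip

Thus the proof of Theorem D does not decompose $\Cr$, and it uses no local model or localized index along $\Cr\setminus\Zcal$. It is the same for abelian and non-abelian groups. Its analytic inputs are the Fredholm property of Dirac operators on compact manifolds and orbifolds, the homotopy invariance of their index \cite{BGV,Ka}, the Lichnerowicz formula, and the spectrum of the harmonic oscillator. For Theorem C we add, as in \cite{P}, the convexity theorem and the shifting trick.

Several ingredients are borrowed. Completing the square is the classical way to bound a harmonic oscillator from below. The trace norm is the threshold in Melin's inequality \cite{Mel}, which is applied to Dirac operators in \cite{Br1}; see also \cite{Sh} for vector fields. The Gaussian embedding in Step 3 comes from \cite{BL,TZ}. The two lemmas of section \ref{sec.ham} follow arguments of \cite[Section 7]{P}, and we prove them in full.

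\bigskip

\begin{center}{\bf Notation}\end{center}

Metrics, connections and splittings are $G$-invariant. The auxiliary vector field $Y$ need not be. Inequalities between Hermitian endomorphisms are inequalities of quadratic forms.

\begin{itemize}
\item[] $H$, $\hgot$ : a maximal torus of $G$ and its Lie algebra
\item[] $\ggot_m$, $\ggot_\beta$ : stabilizer subalgebras of $m\in M$ and $\beta\in\ggot$
\item[] $\|A\|_1=\tr\sqrt{A^*A}=\tr\sqrt{AA^*}$ : trace norm of a real matrix
\item[] $(-,-)$, $\|-\|$ : $L^2$ scalar product and norm of sections
\item[] $W^1$ : Sobolev space of invariant sections with one derivative in $L^2$.
\end{itemize}

\section{Quantization of the manifold and of its reduction}

\subsection{Dirac operators}\label{sub.dirac}

Let $S=\wedge^\bullet_J\T M$, graded by parity. A $J$-invariant metric $g_0$ gives $S$ a Hermitian structure and a Clifford action $c_0(v)=v\wedge-\,(v\wedge)^*$. Any other metric is of the form $g_0(b-,b-)$ for a unique $g_0$-symmetric positive $b$, and we put $c(v)=c_0(bv)$. So for every metric, $S$ is an irreducible graded Clifford module, with $c(v)^*=-c(v)$ and $c(v)^2=-|v|^2$.

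Let $\nabla$ be an even Hermitian Clifford connection on $S\otimes E$. Let $D=\sum_kc(e_k)\nabla_{e_k}$, where $(e_k)$ is an orthonormal frame. By homotopy invariance, the graded dimension of the kernel of $D$ on invariant sections is $[RR^{G,J}(M,E)]^G$ for all these choices.

\subsection{The reduced spinor bundle}\label{sub.spinc}

Suppose that $0$ is a clean value. The spaces $V_z=\ggot\cdot z$ form a subbundle $V$ of $\T\Zcal$. Its rank $d=\operatorname{codim}\Zcal$ is locally constant. Choose splittings
$$\T\Zcal=\T_G\Zcal\oplus V,\qquad \T M|_\Zcal=\T\Zcal\oplus N .$$
Then $B:N\to V$ is an isomorphism. Choose a metric on $\T M|_\Zcal$ for which it is an isometry and the three summands are orthogonal. We define
\begin{equation}\label{eq.S0}
S_0=\{\sigma\in S|_\Zcal\ :\ c(n)\sigma=\imath\,c(Bn)\sigma\ \text{ for all }n\in N\},
\end{equation}
and we denote by $P$ the orthogonal projection onto $S_0$, or onto $S_0\otimes E$.

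Let $(n_l)$ be an orthonormal frame of $N$. The operators $\imath c(n_l)c(Bn_l)$ are commuting Hermitian involutions, and $S_0$ is their common $(-1)$-eigenspace. Hence
\begin{equation}\label{eq.number}
d+\imath\sum_lc(n_l)c(Bn_l)\ \geq\ 2(1-P).
\end{equation}
These involutions are even and commute with $c(\T_G\Zcal)$, so $S_0$ is a graded Clifford module over $\T_G\Zcal$.

Let $j$ be the complex structure on $V\oplus N$ with $j(Bn)=n$. In $\wedge_j^\bullet(V\oplus N)$, the equations (\ref{eq.S0}) define the line $\wedge^0$. Therefore
\begin{equation}\label{eq.factor}
S|_\Zcal\simeq S_0\otimes\wedge^\bullet_j(V\oplus N)
\end{equation}
as graded Clifford modules.

The orbits in $\Zcal$ have locally constant dimension. So the identity component of a stabilizer acts trivially on a slice, and the slices are orbifold charts for $\Mcal_{red}$. An equivariant bundle $E$ on $\Zcal$ defines an orbifold bundle $E_{red}$, whose fibers are the $\ggot_z$-invariant parts of the $E_z$. Its sections are the invariant sections of $E$.

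Let $D_0$ be an invariant, odd, formally self-adjoint operator on $S_0\otimes E\to\Zcal$ which equals $\sum_kc(v_k)\nabla_{v_k}$ up to a bundle map. Here $(v_k)$ is an orthonormal frame of $\T_G\Zcal$ and $\nabla$ is any connection on $S_0\otimes E$. We always restrict $D_0$ to invariant sections. It is then a Dirac operator on the compact orbifold $\Mcal_{red}$, and $\Qcal(\Mcal_{red},E_{red})$ is by definition the graded dimension of its kernel. By homotopy invariance this number does not depend on the choices.

\begin{lem}\label{lem.Jred}
Suppose that (\ref{eq.J}) holds, and take $N=JV$. Let $J_{red}$ be the complex structure induced on $\T\Zcal/V\simeq\T M|_\Zcal/(V\oplus N)$. Let $\Dcal=BJ|_V$, and let $L_\Dcal$ be the line bundle
$\Hom_{\mathrm{Cl}}(\wedge_j^\bullet(V\oplus N),\wedge_J^\bullet(V\oplus N))$. Then
$$\Qcal(\Mcal_{red},E_{red})=\pm RR^{J_{red}}(\Mcal_{red},(E\otimes L_\Dcal)_{red}),$$
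where each component of $\Mcal_{red}$ is counted with the sign of $\det\Dcal$. If $\Dcal$ has positive eigenvalues, then $L_\Dcal$ is equivariantly trivial.
\end{lem}

{\em Proof :} On $\T_G\Zcal\oplus(V\oplus N)$ the map $J$ is block triangular. Scaling its off-diagonal block to zero deforms it, through complex structures, to $J_{red}\oplus J|_{V\oplus N}$. By (\ref{eq.factor}), this deforms $S_0$ to $\wedge^\bullet_{J_{red}}\T_G\Zcal\otimes L_\Dcal$. The line $L_\Dcal$ is even when $j$ and $J$ define the same orientation, and odd otherwise. Since $J|_V=j\Dcal$, its parity is given by the sign of $\det\Dcal$.

A complex structure exchanging $V$ and $N$ amounts to an isomorphism $V\to N$. If $\Dcal$ has positive eigenvalues, the isomorphisms $j(1-u+u\Dcal)$, $0\leq u\leq1$, join $j$ to $J$. So $L_\Dcal$ is trivial. $\Box$

\begin{rem}
When $0$ is a regular value and the action on $\Zcal$ is locally free, identify $N$ with $\ggot$ by $df$, and $\imath\ggot$ with $V$ by $\imath X\mapsto-X\cdot z$. Then $j$ is multiplication by $\imath$ on $\ggot_\C$, and (\ref{eq.factor}) is the relation that defines the reduced orientation and $\spinc$ structure in \cite{P}. The objects $J_{red}$, $\Dcal$ and $L_\Dcal$ are also those of \cite{P}, up to the homotopy from $\Dcal$ to its orthogonal part.
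\end{rem}

\section{Localization - The basic estimate}\label{sec.estimate}

In this section the metric on $M$ and the equivariant map $f$ are arbitrary.

\subsection{Completing the square}

For an endomorphism $A$ of $\T_mM$, put
$$q(A)=\sum_kc(e_k)c(Ae_k).$$
This does not depend on the orthonormal basis. Taking a basis that diagonalizes $A^*A$, we get the bound
\begin{equation}\label{eq.q}
|q(A)|\leq\|A\|_1
\end{equation}
for the operator norm.

For $X\in\ggot$ and $\sigma\in(S\otimes E)_m$, let $\imath h_m(X)\sigma$ be the covariant derivative at $u=0$ of the curve $\exp(uX)\sigma$. The endomorphism $h_m(X)$ is Hermitian, and every invariant section $s$ satisfies
\begin{equation}\label{eq.invariant}
\nabla_{X\cdot m}s=\imath h_m(X)s(m).
\end{equation}
When $X\cdot m=0$, the map $\imath h_m(X)$ is the action of $X$ on the fiber. Put $h(m)=h_m(f(m))$, and let
$$R=\text{the Hermitian part of }\ \imath q(\nabla\kappa)+2h .$$

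\begin{prop}\label{prop.square}
Let $D_t=D+\imath t\,c(\kappa)$. There is a bundle map $K$, independent of $t$, such that for every vector field $Y$ and every $s\in W^1$,
\begin{multline}\label{eq.square}
\|D_ts\|^2=\|\nabla s+tY\otimes s\|^2+t^2\int_M(|\kappa|^2-|Y|^2)|s|^2\\
+t\,((R+\dv Y)s,s)+(Ks,s).
\end{multline}
Here $Y$ is viewed as a $1$-form through the metric.
\end{prop}

{\em Proof :} By density we may take $s$ smooth. The Lichnerowicz formula reads $D^2=\nabla^*\nabla+K$, and the Clifford relations give $Dc(\kappa)+c(\kappa)D=q(\nabla\kappa)-2\nabla_\kappa$. With (\ref{eq.invariant}), this proves the case $Y=0$. For the general case, integrate by parts:
$$\|\nabla s+tY\otimes s\|^2=\|\nabla s\|^2+t^2\int_M|Y|^2|s|^2-t\int_M(\dv Y)|s|^2.\quad\Box$$

\subsection{The inequality at a zero of $\kappa$}\label{sub.zero}

Fix $m\in\Cr$ and let $\beta=f(m)$. Let $A$ be the action of $\beta$ on $\T_mM$, which is skew-symmetric, and let $V=\ggot\cdot m$. For $\alpha\geq0$ put
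$$\T^\alpha=\ker(A^2+\alpha^2),\qquad V^\alpha=V\cap\T^\alpha .$$
The space $V\simeq\ggot/\ggot_m$ is $A$-stable, and $A$ acts on it as $\operatorname{ad}\beta$. Since $f$ is equivariant we have $\ggot_m\subset\ggot_\beta$, and so
\begin{equation}\label{eq.orbit}
\sum_\alpha\alpha\dim_\R V^\alpha=2w_\ggot(m).
\end{equation}

\begin{prop}\label{prop.point}
At every point of $\Cr$ we have
$$R+\|\nabla\kappa\|_1\ \geq\ 2(w_E+w_\T-w_\ggot).$$
\end{prop}

{\em Proof :} Let $B=(\nabla\kappa)_m$. The product rule gives $B=A+C$, where $C(v)=df_m(v)\cdot m$.

Write $h(m)=h_S+h_E$, where $\imath h_S$ and $\imath h_E$ are the actions of $\beta$ on $S_m$ and $E_m$. Both $\imath h_S$ and $\frac14q(A)$ have commutator $c(Av)$ with $c(v)$. As $S_m$ is irreducible, $h_S=\lambda-\frac{\imath}{4}q(A)$ for a real number $\lambda$. The largest eigenvalue of $h_S$ on $\wedge^\bullet_J\T_mM$ is $w_\T$, so $\lambda\geq w_\T-\frac14\|A\|_1$ by (\ref{eq.q}). Since $2B-A=B+C$, we have
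$$\imath q(B)+2h=\tfrac{\imath}{2}\,q(B)+\tfrac{\imath}{2}\,q(C)+2\lambda+2h_E .$$
Using (\ref{eq.q}) again, we get
$$R+\|B\|_1\ \geq\ 2(w_E+w_\T)-\tfrac12\big(\|A\|_1+\|C\|_1-\|B\|_1\big).$$
It remains to prove that
\begin{equation}\label{eq.norms}
\|A\|_1+\|C\|_1-\|B\|_1=4w_\ggot .
\end{equation}

The vector field $\kappa$ is invariant. Hence $B$ commutes with $A$, and $B$ vanishes on $V$ because $\kappa$ vanishes on $G\cdot m$. The image of $C$ lies in $V$. So the three maps preserve each $\T^\alpha$. If $V'$ is the orthogonal complement of $V^\alpha$ in $\T^\alpha$, their matrices on $V^\alpha\oplus V'$ are
$$
A=\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix},\qquad
B=\begin{pmatrix}0&\Gamma\\0&A_2\end{pmatrix},\qquad
C=\begin{pmatrix}-A_1&\Gamma\\0&0\end{pmatrix}.
$$
On $\T^\alpha$ we thus have $\|A\|_1=\alpha\dim V^\alpha+\alpha\dim V'$, and
$$\|B\|_1=\tr_{V'}\sqrt{\alpha^2+\Gamma^*\Gamma},\qquad \|C\|_1=\tr_{V^\alpha}\sqrt{\alpha^2+\Gamma\Gamma^*}.$$
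The maps $\Gamma^*\Gamma$ and $\Gamma\Gamma^*$ have the same non-zero eigenvalues, with multiplicities. Therefore $\|B\|_1-\alpha\dim V'=\|C\|_1-\alpha\dim V^\alpha$, and $\T^\alpha$ contributes $2\alpha\dim V^\alpha$ to the left side of (\ref{eq.norms}). We conclude with (\ref{eq.orbit}). $\Box$

\section{Localization on $\Zcal$}

In this section we prove Theorem D, and we assume its hypotheses. When $\Zcal$ is empty, the argument applies with $\Ucal=\emptyset$, $\chi=0$ and $I_t=0$.

\subsection{Coordinates near $\Zcal$}

We keep the data of subsection \ref{sub.spinc}. Let $p$ be an equivariant retraction of a neighbourhood of $\Zcal$ onto $\Zcal$, with $\ker dp=N$ along $\Zcal$. By equivariance, $dp(\kappa(m))=f(m)\cdot p(m)$ lies in $V$. The equivariant map
$$m\longmapsto x=B^{-1}\big(dp(\kappa(m))\big)\in N_{p(m)}$$
is the identity on $\Zcal$, and its differential along $\Zcal$ is the identity of $\T\Zcal\oplus N$. It therefore identifies a neighbourhood $\Ucal$ of $\Zcal$ with a disc bundle $\{|x|<r\}\subset N$.

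A metric connection on $N$ gives $\T\Ucal=p^*\T\Zcal\oplus p^*N$, hence a metric on $\Ucal$. Its volume density is the product of that of $\Zcal$ and of the Lebesgue density of the fibers. We decrease $r$, extend this metric to $M$, and use it from now on.

The Clifford module $S\otimes E$ on $\Ucal$ is isomorphic to the pull-back of its restriction to $\Zcal$. To see this, use radial parallel transport for a Clifford connection that covers a pulled-back metric connection on $\T\Ucal$. In particular $P$, and the derivatives $\partial_l$ in the fiber directions $n_l$, are defined over $\Ucal$.

In these coordinates
\begin{equation}\label{eq.kappa}
\kappa(x)=Bx+\kappa'(x),\qquad Bx\in p^*\T\Zcal,\quad \kappa'(x)\in p^*N,\quad\kappa'(x)=O(|x|^2).
\end{equation}
Indeed, the horizontal part of $\kappa$ is $Bx$ by the definition of $x$. The estimate holds because $f=O(|x|)$ and the vector fields of the action are tangent to $\Zcal$. It follows that $|\kappa|\geq|x|$ on $\Ucal$. So $\Cr\cap\Ucal=\Zcal$, and $\Cr\setminus\Zcal$ is compact.

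Fix a smooth function $\chi$ of $|x|$ with compact support in $\Ucal$, such that $0\leq\chi\leq1$ and $\chi=1$ near $\Zcal$. We extend $\chi P$ by zero to $M$.

\subsection{The vector field $Y$}

\begin{lem}\label{lem.Y}
There exist a vector field $Y$ on $M$ and $\delta>0$ such that $|Y|\leq|\kappa|$ on $M$, $Y$ is the radial field $x\in p^*N$ on $\operatorname{supp}\chi$, and
$$R+\dv Y\geq\delta(1-\chi P)^2\quad\text{on }\Cr.$$
\end{lem}

{\em Proof :} We first choose $Y$ locally.

On $\Ucal$ take $Y=x$. Along $\Zcal$ we have $h=0$, $\nabla\kappa=B$ and $\dv Y=d$. So $R+\dv Y\geq2(1-P)$ there, by (\ref{eq.number}).

Near $m\in\Cr\setminus\Zcal$ take $Y=\Theta\kappa$, where $\Theta$ is a field of orthogonal maps. By the polar decomposition we can choose $\Theta_m$ so that $\dv Y(m)=\tr(\Theta\nabla\kappa)_m=\|(\nabla\kappa)_m\|_1$. Proposition \ref{prop.point} and (\ref{eq.criterion}) show that $R+\dv Y>0$ at $m$. This persists on a neighbourhood of $m$, which we take disjoint from $\operatorname{supp}\chi$.

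On the complement of $\Cr\cup\operatorname{supp}\chi$ take $Y=0$.

Now glue finitely many of these fields by a partition of unity: $Y=\sum\psi_kY_k$. Each satisfies $|Y_k|\leq|\kappa|$, hence so does $Y$. Since the $Y_k$ vanish on $\Cr$, we have $\dv Y=\sum\psi_k\dv Y_k$ on $\Cr$. Thus $R+\dv Y$ is positive definite on the compact set $\Cr\setminus\Zcal$, where $\chi=0$. On $\Zcal$ it is at least $2(1-P)$. $\Box$

\subsection{Comparison of the kernels}

For $t\geq1$ let $\varphi_t=b_t\,\chi\,e^{-t|x|^2/2}$, where $b_t=O(t^{d/4})$ is chosen so that $\varphi_t$ has $L^2$ norm $1$ on each fiber. The formula
$$I_tu=\varphi_t\,p^*u$$
defines an even isometric embedding from invariant $L^2$ sections of $S_0\otimes E$ on $\Zcal$ to invariant $L^2$ sections of $S\otimes E$ on $M$. Its adjoint $I_t^*$ sends $s$ to the fiber integral of $\varphi_tPs$. Both maps preserve the spaces $W^1$.

\begin{lem}\label{lem.compare}
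i) There is a constant $C_0$ such that $\|D_tI_tu-I_tD_0u\|\leq C_0\|u\|$ for all $t\geq1$ and $u\in W^1$.

ii) For $t$ large enough, the only $s\in W^1$ with $I_t^*s=0$ and $\|D_ts\|\leq2C_0\|s\|$ is $s=0$.
\end{lem}

{\em Proof of i) :} On $\Ucal$, up to a bundle map, $D$ equals
$$\sum_lc(n_l)\partial_l+\sum_kc(v_k)\nabla'_{v_k}.$$
Here $(v_k)$ is the horizontal lift of an orthonormal frame of $\T\Zcal$, and $\nabla'$ is a connection pulled back from $\Zcal$.

The horizontal derivatives of $\varphi_t$ vanish. The derivatives of $u$ along $V$ are $O(|u|)$ by (\ref{eq.invariant}), since $V$ has locally constant rank. So the second sum sends $I_tu$ to $I_tD_0u+O(\varphi_t|u|)$.

By (\ref{eq.kappa}), the first sum plus $\imath t\,c(\kappa)$ sends $I_tu$ to
$$-t\varphi_t\big(c(x)-\imath c(Bx)\big)u+\imath t\varphi_t\,c(\kappa')u+b_te^{-t|x|^2/2}c(\grad\chi)u .$$
The first term is zero by (\ref{eq.S0}). The second has norm $O(\|u\|)$, because the $L^2$ norm of $t|x|^2\varphi_t$ on a fiber is bounded (substitute $y=\sqrt t\,x$). The third is exponentially small in $t$, because $\chi=1$ near $\Zcal$.

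\medskip

{\em Proof of ii) :} Suppose that there are such sections $s=s_t$, of norm $1$, for a sequence $t\to\infty$. Formula (\ref{eq.square}) with $Y=0$ gives $\int_M|\kappa|^2|s|^2=O(1/t)$.

Now take $Y$ from Lemma \ref{lem.Y}. The bundle map $\Phi=R+\dv Y-\delta(1-\chi P)^2$ is non-negative on $\Cr$. By compactness, for each $\varepsilon>0$ there is $C_\varepsilon$ with $\Phi\geq-\varepsilon-C_\varepsilon|\kappa|^2$ on $M$. Hence $\liminf(\Phi s,s)\geq0$. Dividing (\ref{eq.square}) by $t$, we obtain
$$\frac1t\,\|\nabla s+tY\otimes s\|^2+\delta\,\|s-\chi Ps\|^2\longrightarrow0 .$$

Put $s'=\chi Ps$, so that $\|s'\|\to1$. On $\operatorname{supp}\chi$ we have $Y=x$, the maps $\nabla_{n_l}-\partial_l$ are bounded, and $P$ commutes with $\partial_l$. Therefore
\begin{equation}\label{eq.small}
\sum_l\|(\partial_l+tx_l)s'\|^2=o(t).
\end{equation}
The harmonic oscillator $\sum_l(\partial_l+tx_l)^*(\partial_l+tx_l)$ on $\R^d$ has kernel $\C e^{-t|x|^2/2}$, and it is at least $2t$ on the orthogonal complement. The condition $I_t^*s=0$ says that $s'$ is orthogonal to $e^{-t|x|^2/2}$ on almost every fiber. So the left side of (\ref{eq.small}) is at least $2t\|s'\|^2$, a contradiction. $\Box$

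\medskip

{\em Proof of Theorem D :} All operators act on invariant sections. Fix $t$ large, and write $I=I_t$ and $\Pi=II^*$. The operator $Q=D_tI-ID_0$ extends to an odd operator on $L^2$ of norm at most $C_0$, and $I^*Q=I^*D_tI-D_0$ is symmetric. Hence
$$F=QI^*+IQ^*(1-\Pi)=I(I^*Q)I^*+(1-\Pi)QI^*+IQ^*(1-\Pi)$$
is odd and self-adjoint, with $\|F\|\leq2C_0$ and $FI=Q$. The self-adjoint operator $D'=D_t-F$ thus satisfies
$$D'I=ID_0,\qquad I^*D'=D_0I^*.$$

The first relation gives $I(\ker D_0)\subset\ker D'$. Conversely, let $s\in\ker D'$. Then $I^*s\in\ker D_0$, so $s_1=s-II^*s$ is killed by both $D'$ and $I^*$. Since $\|D_ts_1\|=\|Fs_1\|\leq2C_0\|s_1\|$, Lemma \ref{lem.compare} gives $s_1=0$. So $I$ is an even isomorphism from $\ker D_0$ onto $\ker D'$.

Finally, $D'-D$ is bounded on $L^2$, hence compact from $W^1$ to $L^2$. The Fredholm index is unchanged by such a perturbation, so $\ker D'$ and $\ker D$ have the same graded dimension. $\Box$

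\section{The case of an abstract moment map}

Let $f$ be an abstract moment map, and let $X\cdot m=0$. The covector $\langle df_m,X\rangle$ is invariant under $\exp(\R X)$, and it vanishes on the space $\T_mM^X$ of fixed vectors. So it is zero. This shows that
\begin{equation}\label{eq.image}
\operatorname{Image}(df_m)\subset\ggot_m^\perp .
\end{equation}
If $0$ is a regular value, it follows that $\ggot_z=0$ for $z\in\Zcal$. Hence $0$ is a clean value.

\medskip

{\em Proof of Theorem B :} We have $w_{E^{\otimes k}}=k\,w_E$ and $w_\T\geq0$. For a torus, $w_\ggot=0$. So $E^{\otimes k}$ satisfies (\ref{eq.criterion}) under either hypothesis, and Theorem D applies. The last assertion is Lemma \ref{lem.Jred}. $\Box$

\medskip

{\em Proof of Theorem A :} For $m\in M^X$, the Kostant formula says that $\langle f(m),X\rangle$ is the weight of $X$ on $L_m$. This weight is locally constant on $M^X$, so $f$ is an abstract moment map.

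Let $m\in\Cr\setminus\Zcal$ and $\beta=f(m)$. Then $w_L(m)=|\beta|^2>0$. By (\ref{eq.image}), $\beta$ is a critical value of $f$. Under the second hypothesis we thus have $k|\beta|^2>|\theta||\beta|\geq w_\ggot(m)$. In both cases Theorem B applies. $\Box$

\section{The Hamiltonian case}\label{sec.ham}

Since $\omega$ is non-degenerate, (\ref{eq.image}) is now an equality. The map $X\mapsto X\cdot z$ is an isomorphism from $\ggot_z^\perp$ to $\ggot\cdot z$. So $0$ is a clean value as soon as it is weakly regular.

We use the convexity theorem \cite{Ki,LMTW} in the following form: {\em for a compact connected Hamiltonian $G$-manifold, the fibers of $f$ are connected, and $f(M)$ meets a closed Weyl chamber in a convex set.}

\subsection{Positive bundles}

\begin{lem}\label{lem.ham}
We have $w_\T\geq w_\ggot$ on $\Cr\setminus\Zcal$. The inequality is strict if $0\in f(M)$.
\end{lem}

{\em Proof :} Let $m\in\Cr\setminus\Zcal$, and keep the notation of subsection \ref{sub.zero}. The function $\langle f,\beta\rangle$ is critical along $M^\beta$. Its Hessian at $m$ is $b(v,v')=\omega(Av,v')$. On the subspace of weight $\alpha$ we have $A=\alpha J$, so $b(v,v)=-\alpha\,\omega(v,Jv)$. For $X\in\ggot$, equivariance gives
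$$b(X\cdot m,X\cdot m)=\frac{d^2}{du^2}\Big|_{u=0}\langle\exp(uX)\beta,\beta\rangle=-|[X,\beta]|^2 .$$
So $b$ is negative definite on $V^+=\ggot_\beta^\perp\cdot m=\bigoplus_{\alpha>0}V^\alpha$. For $\alpha>0$, the space $\T^\alpha$ is the sum of the subspaces of weights $\alpha$ and $-\alpha$. Hence $\dim V^\alpha$ is at most the real dimension of the subspace of weight $\alpha$. With (\ref{eq.orbit}), this gives $w_\T(m)\geq w_\ggot(m)$.

Suppose that equality holds at $m$. Then $V^+$ is a maximal negative subspace for $b$. Consider $\Ycal=f^{-1}(\ggot_\beta)$, which contains $M^\beta$ and $f^{-1}(\beta)$. It is defined by the equations $\langle f,X\rangle=0$ for $X$ in a basis of $\ggot_\beta^\perp$. Their differentials $\omega(X\cdot m,-)$ are independent, so $\Ycal$ is a submanifold near $m$. Its tangent space is the $\omega$-orthogonal of $V^+$. This is also the $b$-orthogonal of $V^+$, because $AV^+=V^+$.

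Thus $\T_mM=\T_m\Ycal\oplus V^+$, and $b$ is non-negative on $\T_m\Ycal$ with null space $\T_mM^\beta$. By the Morse-Bott lemma, $\langle f,\beta\rangle\geq|\beta|^2$ on $\Ycal$ near $m$, with equality only on $M^\beta$. The translates by $G$ of a neighbourhood of $m$ in $\Ycal$ cover a neighbourhood of $m$ in $M$. We conclude that
\begin{enumerate}
\item[a)] $|f|\geq|\beta|$ on a neighbourhood of $m$ in $M$;
\item[b)] the points of $f^{-1}(\beta)$ close to $m$ lie in $M^\beta$.
\end{enumerate}

The weights of $\beta$ are locally constant on $M^\beta$. By b), the points of $M^\beta\cap f^{-1}(\beta)$ where $w_\T=w_\ggot$ form an open and closed subset of $f^{-1}(\beta)$. This fiber is connected, so a) holds at each of its points.

If $0\in f(M)$, convexity gives points $m_k$ with $f(m_k)=(1-\frac1k)\beta$. They accumulate at a point of $f^{-1}(\beta)$, which contradicts a). $\Box$

\medskip

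{\em Proof of Theorem C, except point ii) :} By Lemma \ref{lem.ham}, condition (\ref{eq.criterion}) holds if $E$ is strictly positive, or if $E$ is positive and $0\in f(M)$. Theorem D gives the vanishing when $0\notin f(M)$. Under the hypotheses of i), it gives $[RR^{G,J}(M,E)]^G=\Qcal(\Mcal_{red},E_{red})$.

It remains to identify this number. We use the metric $\omega(-,J-)$. The space $\T\Zcal=\ker df$ is the orthogonal of $JV$, so (\ref{eq.J}) holds. The orthogonal of $V\oplus JV$ is a $J$-stable complement of $V$ in $\T\Zcal$, so $J_{red}$ is compatible with the reduced symplectic form. Let $\rho(X)=X\cdot z$. The moment map equation gives $df_z\circ J=\rho^*$, so $\Dcal=\rho\rho^*$ is positive definite on $V$. Lemma \ref{lem.Jred} now gives $\Qcal(\Mcal_{red},E_{red})=RR^{J_{red}}(\Mcal_{red},E_{red})$. $\Box$

\subsection{The singular case}

Let $L$ be a moment bundle. For $a\in\ggot$, let $\overline{\Ocal}_a$ be the orbit of $a$ with the opposite of its canonical symplectic form. The manifold $M\times\overline{\Ocal}_a$ is connected, and its moment map is $f_a(m,\xi)=f(m)-\xi$.

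\begin{lem}\label{lem.shift}
There exists $\epsilon>0$ such that, for $|a|<\epsilon$:

i) the pull-back of $L$ to $M\times\overline{\Ocal}_a$ is positive for $f_a$;

ii) $\ggot_m$ acts trivially on $L_m$ for all $m\in f^{-1}(G\cdot a)$.
\end{lem}

{\em Proof :} Let $X\in\hgot$ and $m\in M^X$. The component of $M^X$ through $m$ is a compact symplectic $H$-manifold. It contains an $H$-fixed point, namely a maximum of $\langle f,X'\rangle$ for generic $X'\in\hgot$. The weight of $X$ on $L$ and the function $\langle f,X\rangle$ are constant on this component, and they agree at the fixed point. So the weight of $X$ on $L_m$ is $\langle f(m),X\rangle$.

For $m\in M$, let $\gamma(m)$ be the orthogonal projection of $f(m)$ on $\hgot_m=\hgot\cap\ggot_m$. Only finitely many subalgebras $\kgot$ occur as $\hgot_m$. For each of them, the projection of $f$ on $\kgot$ is locally constant on the compact manifold $M^\kgot$. So $\gamma$ takes finitely many values. Choose $\epsilon>0$ such that the non-zero values have norm at least $\epsilon$.

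For i), suppose that $\beta=f(m)-\xi$ fixes $(m,\xi)$. After conjugation we may assume $\beta\in\hgot$, so that $\beta\in\hgot_m$. Then $\beta=\gamma(m)-\xi'$, where $\xi'$ is the projection of $\xi$ on $\hgot_m$. The weight of $\beta$ on $L_m$ is
$$\langle f(m),\beta\rangle=\langle\gamma(m),\gamma(m)-\xi'\rangle\geq|\gamma(m)|\,\big(|\gamma(m)|-|a|\big)\geq0 .$$

For ii), let $X\in\ggot_m$. After conjugation we may assume $X\in\hgot_m$. Since $|\gamma(m)|\leq|a|<\epsilon$, we have $\gamma(m)=0$. So the weight $\langle\gamma(m),X\rangle$ is zero. $\Box$

\medskip

{\em Proof of Theorem C, point ii) :} Let $a\in f(M)$ be weakly regular, with $|a|<\epsilon$. By Lemma \ref{lem.shift} ii), $L_a$ is an orbifold line bundle.

The set $f_a^{-1}(0)$ is the non-empty submanifold $G\times_{G_a}f^{-1}(a)$ of $M\times\overline{\Ocal}_a\simeq G\times_{G_a}M$. Modulo vectors tangent to the $G$-orbit, a vector of $\ker df_a$ at $(m,a)$ is of the form $(v,0)$ with $v\in\ker df_m$. It is therefore tangent to $f_a^{-1}(0)$, and $0$ is a weakly regular value of $f_a$. The reduced symplectic orbifold is $\Mcal_a$, and the reduced line bundle is $L_a$.

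Lemma \ref{lem.shift} i) and point i) of Theorem C now give
$$[RR^G(M\times\overline{\Ocal}_a,L)]^G=RR^{J_a}(\Mcal_a,L_a).$$
The index is multiplicative under products, and $RR^G(\overline{\Ocal}_a,\C)=1$ by the Borel-Weil-Bott theorem. So the left side equals $[RR^{G,J}(M,L)]^G$. $\Box$

\begin{thebibliography}{99}

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, {\em Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{BL} J.-M. Bismut and G. Lebeau, Complex immersions and Quillen metrics, {\em Publ. Math. IH\'ES} {\bf 74} (1991).

\bibitem{Br1} M. Braverman, Vanishing theorems for the kernel of a Dirac operator, arXiv:math/9805127.

\bibitem{Br2} M. Braverman, Index theorem for equivariant Dirac operators on noncompact manifolds, {\em K-Theory} {\bf 27} (2002), 61--101.

\bibitem{GS} V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations, {\em Invent. Math.} {\bf 67} (1982), 515--538.

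\bibitem{HS} P. Hochs and Y. Song, Equivariant indices of $\spinc$-Dirac operators for proper moment maps, {\em Duke Math. J.} {\bf 166} (2017); arXiv:1503.00801.

\bibitem{Ka} T. Kawasaki, The index of elliptic operators over $V$-manifolds, {\em Nagoya Math. J.} {\bf 84} (1981), 135--157.

\bibitem{Ki} F. Kirwan, Convexity properties of the moment mapping III, {\em Invent. Math.} {\bf 77} (1984), 547--552.

\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, Non-abelian convexity by symplectic cuts, {\em Topology} {\bf 37} (1998), 245--259.

\bibitem{Lo} Y. Loizides, Quasi-polynomials and the singular $[Q,R]=0$ theorem, {\em SIGMA} {\bf 15} (2019), 090.

\bibitem{Me} E. Meinrenken, Symplectic surgery and the $\spinc$-Dirac operator, {\em Adv. Math.} {\bf 134} (1998), 240--277.

\bibitem{MS} E. Meinrenken and R. Sjamaar, Singular reduction and quantization, {\em Topology} {\bf 38} (1999), 699--762.

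\bibitem{Mel} A. Melin, Lower bounds for pseudo-differential operators, {\em Ark. Mat.} {\bf 9} (1971), 117--140.

\bibitem{P} P.-E. Paradan, Localization of the Riemann-Roch character, {\em J. Funct. Anal.} {\bf 187} (2001), 442--509; arXiv:math/9911024.

\bibitem{PV} P.-E. Paradan and M. Vergne, Witten non abelian localization for equivariant $K$-theory, and the $[Q,R]=0$ theorem, {\em Mem. Amer. Math. Soc.} {\bf 261} (2019); arXiv:1504.07502.

\bibitem{Ro} R. Rodsphon, A KK-theoretic perspective of quantization commutes with reduction, arXiv:2011.00643.

\bibitem{Sh} M. Shubin, Novikov inequalities for vector fields, in {\em The Gelfand Mathematical Seminars 1993--1995}, Birkh\"auser, 1996.

\bibitem{So} Y. Song, A K-homological approach to the quantization commutes with reduction problem, arXiv:1404.4840.

\bibitem{SV} A. Szenes and M. Vergne, $[Q,R]=0$ and Kostant partition functions, arXiv:1006.4149.

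\bibitem{TZ} Y. Tian and W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin-Sternberg, {\em Invent. Math.} {\bf 132} (1998), 229--259.

\bibitem{Wi} E. Witten, Two dimensional gauge theories revisited, {\em J. Geom. Phys.} {\bf 9} (1992), 303--368.

\end{thebibliography}

\end{document}
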